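\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Toric Einstein--Maxwell instantons]{All toric Einstein--Maxwell instantons with semi-definite intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric, asymptotically flat Einstein--Maxwell instantons with semi-definite intersection form. No special geometry is assumed: we prove that they are Hermitian, and that they are given explicitly in terms of convex polygons. In particular, Kerr--Newman is the only such instanton on $S^2\times\R^2$, while $(S^2\times\R^2)\#k\overline{\CP^2}$ carries $(k+4)$-parameter families for every $k$. The proof combines a recursion for self-dual harmonic forms with the global analysis in Weyl--Papapetrou coordinates that Araneda and Lucietti used for Ricci-flat Hermitian instantons. It also applies to ALF instantons with convex rod structure.
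\end{abstract}

\maketitle

\section{Introduction}

An Einstein--Maxwell instanton is a complete Riemannian four-manifold $(M,g)$ with a real 2-form $F=F^++F^-$ such that
\begin{equation}\label{EM}
\td F^+=\td F^-=0,\qquad \Ric_{ab}=-2F^+_{ac}F^{-c}{}_{b},
\end{equation}
and with prescribed behaviour at infinity. Here $F^\pm$ are the self-dual and anti-self-dual parts of $F$. We are mainly concerned with asymptotically flat (AF) instantons, the basic example being the Riemannian Kerr--Newman solution on $S^2\times\R^2$. The Lorentzian no-hair theorem suggested that there should be no other examples of black hole type. Araneda and Dunajski disproved this by constructing a three-parameter family of charged Chen--Teo instantons \cite{AD}. These are toric, meaning that they are invariant under a two-torus, and they live on $\CP^2\setminus S^1$, which for one orientation is $(S^2\times\R^2)\#\overline{\CP^2}$. Their result raises the question of what replaces the no-hair theorem.

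\begin{problem}\label{problem}
Is Kerr--Newman the only toric AF Einstein--Maxwell instanton on $S^2\times\R^2$? What are all such instantons on the Chen--Teo manifold, and on its further blow-ups?
\end{problem}

It is useful to recall the vacuum case, where much more is known. The toric Ricci-flat equations reduce to a harmonic map into the hyperbolic plane. This gives a uniqueness theorem for each rod structure with given rod lengths \cite{KL}, and Li and Sun used it to construct infinitely many non-Hermitian instantons \cite{LS}. They also showed that the Hermitian ones are characterised by their rod structure. Related characterisations under $S^1$ symmetry were obtained in \cite{AADNS}. With a real Maxwell field, however, the target of the harmonic map has indefinite signature. Neither these harmonic map arguments nor the Lorentzian proof of Mazur \cite{Mazur} then apply, and we know of no previous answer to any part of Problem \ref{problem}.

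Our approach comes from the classification of toric Hermitian Ricci-flat instantons. Such metrics are determined by a solution of a linear equation \cite{Tod}. Biquard and Gauduchon used this to show that in the asymptotically locally flat (ALF) case the torus has at most three fixed points \cite{BG}. Araneda and Lucietti treated the ALE case by a direct argument \cite{AL}, whose main idea is as follows. In Weyl--Papapetrou coordinates, the conformal factor to the K\"ahler metric solves a linear equation on a half-plane. Smoothness forces its boundary values to be piecewise linear, and these boundary values determine the metric. We will apply this idea to a pair of functions built from the Maxwell potentials, and obtain the following.

\begin{theorem}\label{thm:main}
Let $(M,g,F)$ be a smooth, simply connected, toric\footnote{The torus preserves $g$ and $F$, has a fixed point, and has connected isotropy groups. The asymptotic conditions are given in Definition \ref{def:ALF}.} AF Einstein--Maxwell instanton with $n$ fixed points, whose intersection form is semi-definite. Then $M\cong(S^2\times\R^2)\#(n-2)\overline{\CP^2}$, the metric is Hermitian, and it is the explicit metric \eqref{Tod}, \eqref{Y} of a convex polygon with $n+2$ sides. Conversely, every AF rod structure with $n\geq2$ and semi-definite intersection form carries an $(n+2)$-parameter family of smooth instantons.

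The condition on the intersection form is automatic for $n\leq3$. If $n=2$, then $g$ is a Kerr--Newman metric.
\end{theorem}

This solves Problem \ref{problem}. For $n=3$ it determines all solutions on the manifold considered in \cite{AD}. For $n\geq4$ the metrics are not Ricci-flat, by \cite{BG}, so a Maxwell field removes the bound on the number of fixed points of a Hermitian instanton. Theorem \ref{thm:ALF} gives the corresponding result for ALF instantons.

The Hermitian property is a conclusion of the theorem, and proving it is the main new step. From $F^+$ and the Killing fields we build two more closed self-dual forms. The construction is the first stage of the hierarchy of potentials of Kinnersley and Chitre \cite{KC}. Both forms decay, and the topological hypothesis leaves room for only one decaying form up to scale. The resulting two relations linearise the field equations. No sign condition on the sigma model is needed. In vacuum, soliton methods related to this hierarchy have recently been applied to toric instantons by Andersson, Dahl and Nilsson \cite{ADN}.

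We do not treat indefinite intersection forms, which include most of the examples of \cite{LS}, nor instantons with less than toric symmetry.

\section{Local form of toric Einstein--Maxwell instantons}

Let $(M,g,F)$ be a simply connected toric solution of \eqref{EM}, and let $X_i=\partial_{\phi^i}$, $i=1,2$, be any real basis of the Lie algebra $\ft$ of the torus. If $H$ is an invariant closed 2-form, then $H(X_1,X_2)$ is constant, and so it is zero because there is a fixed point. If $H$ is also self-dual or anti-self-dual, it therefore vanishes both on the orbits and on the planes orthogonal to them. Applying this to $F^\pm$, we see that $\Ric$ preserves both families of planes and is trace-free on each.

As in vacuum, it follows that the orthogonal planes are integrable, so that
\[
g=G_{ij}\,\td\phi^i\td\phi^j+q
\]
with $q$ a metric on the orbit space $\hat M$, and that $\rho=\sqrt{\det G}$ is harmonic on $(\hat M,q)$. Let $\star$ be the Hodge star of $q$, and define $\zeta$ by $\td\zeta=\star\,\td\rho$. Wherever $\td\rho\neq0$ we have Weyl--Papapetrou coordinates, in which $q=\lambda(\td\rho^2+\td\zeta^2)$. The operators $\nabla$, $\dv$ and $\Delta$ in these coordinates will be the flat ones.

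The following is the Einstein--Maxwell counterpart of the Tod metric.

\begin{prop}\label{prop:Tod}
Let $z>0$ and $y$ be solutions of
\begin{equation}\label{lin}
u_{\rho\rho}-\rho^{-1}u_\rho+u_{\zeta\zeta}=0
\end{equation}
with $D:=z_\zeta y_\rho-z_\rho y_\zeta>0$. Put $\mu_1=1/z$, $\mu_2=y/z$ and $\lambda=zD/\rho$. Then
\begin{equation}\label{Tod}
g=\lambda(\td\rho^2+\td\zeta^2)+\frac{z^4}{\lambda}\Big[(\partial_\rho\mu_i\,\td\phi^i)^2+(\partial_\zeta\mu_i\,\td\phi^i)^2\Big]
\end{equation}
has $\det G=\rho^2$, and $z^{-2}g$ is K\"ahler with K\"ahler form $\omega=\td\mu_i\wedge\td\phi^i$. There is a unique $F$ with $F^+=\omega$ such that $(g,F)$ solves \eqref{EM}, and $|F^+|_g=\sqrt2\,\mu_1^2$.
\end{prop}

\begin{proof}
We have $\td\mu_1\wedge\td\mu_2=z^{-3}D\,\td\rho\wedge\td\zeta$, which gives $\det G=\rho^2$. The form $\omega$ is compatible with $\hat g=z^{-2}g$. Put $\hat\rho=\rho/z^2$ and $\hat\lambda=\lambda/z^2$. Up to sign, the almost complex structure sends $\td\phi^1$ and $\td\phi^2$ to $\hat\rho^{-1}\star\td\mu_2$ and $\hat\rho^{-1}\star\td\mu_1$. The identity
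\begin{equation}\label{twist}
\dv\big(\hat\rho^{-1}\nabla(u/z)\big)=z\dv(\rho^{-1}\nabla u)-u\dv(\rho^{-1}\nabla z),
\end{equation}
with $u=1$ and $u=y$, shows that these two forms are closed if and only if $z$ and $y$ solve \eqref{lin}. Hence $\hat g$ is K\"ahler.

The Ricci potential of $\hat g$ is $\log\hat\rho^2$, so its scalar curvature is $\hat s=-2\Delta\hat\rho/(\hat\lambda\hat\rho)$. The scalar curvature of $g$ is $z^{-3}(\hat sz-6\Delta_{\hat g}z)$, which is a multiple of
\[
z\Delta\hat\rho+3\dv(\hat\rho\nabla z)=z^{-1}\Delta\rho+\hat\rho\,(\Delta z-\nabla z\cdot\nabla\log\rho)=0.
\]
Finally, $1/z$ is a Hamiltonian for the Killing field $X_1$. We now use \cite[Theorem A]{LeBrun}, see also \cite{ACG}: if $f>0$ is a Killing potential on a K\"ahler surface $(\hat g,\omega)$ and $f^{-2}\hat g$ has constant scalar curvature, then there is a unique harmonic $F$ with $F^+=\omega$ for which the trace-free part of \eqref{EM} holds.
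\end{proof}

\begin{remark}
This ansatz is related to the ansatz for toric scalar-flat K\"ahler metrics \cite{Joyce,CS,ASD} by the CR twist of Apostolov and Calderbank \cite{AC}, which accounts for the projective map $(\mu_1,\mu_2)\mapsto(z,y)$. We will not rely on this relation.
\end{remark}

We now return to a general toric solution and look for a criterion for it to have the form \eqref{Tod}. Identify a 2-form $\alpha_i\wedge\td\phi^i$ with the column $\alpha=(\alpha_1,\alpha_2)^T$ of 1-forms on $\hat M$. Put
\[
K=G\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E=K/\rho,
\]
so that $E^2=-1$ and $\tr E=0$. Orient $\hat M$ so that self-duality reads $\star\alpha=E\alpha$. The self-dual part of a general $\alpha$ is then $\frac12(\alpha-E\star\alpha)$. Define a matrix of 1-forms by
\[
A=\td K-E\star\td K.
\]
For a constant column $m$, the column $Am$ represents $2(\td X^\flat)^+$, where $X=m_2X_1-m_1X_2$.

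Write $F^+=\td\mu_i\wedge\td\phi^i$, and let $\nu_i$ be potentials for $F^-$ in the same sense. The functions $\mu_i,\nu_i$ are smooth on $M$. For a Killing field $X$, the 3-form $\td(\td X^\flat)^+$ is a constant multiple of the Hodge dual of $\Ric(X)$. By \eqref{EM} it is therefore a constant multiple of $\iota_XF^-\wedge F^+$. Absorbing this universal constant into $\nu$, we have
\begin{equation}\label{dA}
\td A\,m=-2\,(m_2\,\td\nu_1-m_1\,\td\nu_2)\wedge\td\mu .
\end{equation}
Since $F^+\wedge F^-=0$, the 1-form $\mu_2\,\td\nu_1-\mu_1\,\td\nu_2$ is closed. We write it as $\td\chi$.

\begin{lemma}\label{lem:recursion}
The 2-forms
\begin{align}
H_1&=(\td X_1^\flat)^++\nu_1F^+,\label{H1}\\
H_2&=(\zeta+\chi)F^++\td\mu_2\wedge X_1^\flat-\td\mu_1\wedge X_2^\flat+\mu_2(\td X_1^\flat)^+-\mu_1(\td X_2^\flat)^+\label{H2}
\end{align}
are smooth, closed and self-dual on $M$.
\end{lemma}

\begin{proof}
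From $E^2=-1$ we get $E\,\td E=-\td E\,E$ and $\tr(E\,\td E)=0$. Hence
\begin{equation}\label{trA}
\tr A=2\star\td\rho=2\,\td\zeta .
\end{equation}
The left side is a combination of the forms $\iota_{X_i}(\td X_j^\flat)^+$, so $\zeta$ is smooth on $M$. Thus $H_1$ and $H_2$ are smooth. The form $H_1$ is self-dual, and it is closed by \eqref{dA}.

The column representing $H_2$ is
\[
\beta=(\zeta+\chi+K)\,\td\mu+\tfrac12A\mu,
\]
which is self-dual because $K$ commutes with $E$. Using $\star\td\mu=E\,\td\mu$, we find
\begin{align}
\td K\wedge\td\mu&=-\star\td\rho\wedge\td\mu+\rho\,\td E\wedge\td\mu,\notag\\
A\wedge\td\mu&=(\td K+E\,\td K\,E)\wedge\td\mu=2\rho\,\td E\wedge\td\mu .\label{Amu}
\end{align}
Also $\frac12\td A\,\mu=-\td\chi\wedge\td\mu$ by \eqref{dA}. Therefore
\[
\td\beta=(\td\zeta+\td\chi+\td K)\wedge\td\mu-\tfrac12A\wedge\td\mu+\tfrac12\td A\,\mu=(\td\zeta-\star\td\rho)\wedge\td\mu=0.\qedhere
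\]
\end{proof}

\begin{prop}\label{prop:local}
Suppose that $H_1$ and $H_2$ are multiples of $F^+$ on a connected open subset of the interior of $\hat M$ where $\mu_1>0$, $F^+\neq0$ and $\td\rho\neq0$. Then, after rescaling $X_1$ by a positive constant, $g$ is given there by \eqref{Tod} with $z=1/\mu_1$ and $y=\mu_2/\mu_1$.
\end{prop}

\begin{proof}
Let $e=(0,1)^T$. The hypothesis says that there are functions $h,\sigma$ with
\[
Ae=h\,\td\mu,\qquad A\mu=-2\sigma\,\td\mu-2\rho\star\td\mu .
\]
The columns $\mu,e$ form a basis, and $\td\mu=\mu\,a+e\,b$ with $a=\td\log\mu_1$ and $b=\td\mu_2-\mu_2a$. Computing the trace of $A$ in this basis and using \eqref{trA} gives
\[
hb-2\sigma a=2\star(\td\rho+\rho a).
\]
By \eqref{Amu}, it follows that
\begin{align*}
2\rho\,\td\star\td\mu=A\wedge\td\mu&=A\mu\wedge a+Ae\wedge b\\
&=\td\mu\wedge(hb-2\sigma a)+2\rho\,a\wedge\star\td\mu\\
&=2(\td\rho+2\rho a)\wedge\star\td\mu .
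\end{align*}
This says that $\dv\big((\rho\mu_1^2)^{-1}\nabla\mu_i\big)=0$. By \eqref{twist}, $z$ and $y$ solve \eqref{lin}. Moreover $D>0$, since $F^+\wedge F^+>0$.

Let $g'$ be the metric \eqref{Tod} built from $z$ and $y$, with conformal factor $\lambda'$. The form $F^+$ is self-dual for both $g$ and $g'$. This determines $E$, and hence the two metrics have the same Gram matrix $G$.

It remains to compare $\lambda$ and $\lambda'$. With $\tau=\zeta+i\rho$, any metric $G+\lambda|\td\tau|^2$ satisfies
\begin{align*}
\Ric^i{}_j&=-\frac1{2\rho\lambda}\dv(\rho\,G^{-1}\nabla G)^i{}_j,\\
\Ric_{\tau\tau}&=\partial_\tau\log\lambda\;\partial_\tau\log\rho-\partial_\tau^2\log\rho-\tfrac14\tr(G^{-1}\partial_\tau G)^2 .
\end{align*}
For both metrics, \eqref{EM} shows that $\Ric$ is invariant under the almost complex structure $J$ defined by $F^+$. Now $J\partial_\tau=\sqrt\lambda\,Z$, where $Z$ is tangent to the orbits and depends only on $G$ and $\td\mu$. So $\Ric_{\tau\tau}=\lambda\Ric(Z,Z)$, which is independent of $\lambda$ by the first formula. The second formula then shows that $\lambda/\lambda'$ is constant.

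Hence $|F^+|_g$ is a constant multiple of $\mu_1^2$. Rescale $X_1$ so that $|F^+|_g=\sqrt2\,\mu_1^2$. In the new basis $|F^+|_g=|F^+|_{g'}$, and so $\lambda=\lambda'$.
\end{proof}

\section{ALF instantons}

From now on, $O(r^{-\delta})$ includes the condition that the $k$-th covariant derivatives are $O(r^{-\delta-k})$ for all $k$.

\begin{definition}\label{def:ALF}
A toric solution $(M,g,F)$ is ALF if the complement of a compact set is $(r_0,\infty)\times S$, where $S$ is a lens space or $S^1\times S^2$, and if there
\[
g=\td r^2+r^2(\td\theta^2+\sin^2\theta\,\td\varphi^2)+(\td\psi+N\cos\theta\,\td\varphi)^2+O(r^{-1}),\qquad F=O(r^{-\delta})
\]
for some $\delta>0$. Here $\partial_\psi$ and $\partial_\varphi$ span $\ft$, and the $2\pi$-periodic generators that vanish at $\theta=0,\pi$ are $\partial_\varphi\mp N\partial_\psi$. The solution is AF if $N=0$.
\end{definition}

We put $\xi=\partial_\psi$. Its orbits need not be closed, so rotating solutions are included. In this section and the next we take $X_1$ to be a constant multiple of $\xi$, and $X_2=\pm\partial_\varphi$. Then
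\begin{equation}\label{Kdecay}
X_1=O(1),\qquad X_2=O(r),\qquad \td X_1^\flat=O(r^{-2}),\qquad \td X_2^\flat=O(1).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $H$ be an invariant closed form which is self-dual or anti-self-dual. If $H=O(r^{-\delta})$ for some $\delta>0$, then $H=O(r^{-2+\varepsilon})$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
We may assume that $\delta<1$. Let $\td u=\iota_\xi H$, so that $u=O(r^{1-\delta})$. Since $|\xi|\to1$, the form $H$ is recovered from $\td u$ and has the same rate of decay. Also
\[
\Delta_gu=\pm\langle\td\xi^\flat,H\rangle=O(r^{-2-\delta}).
\]
Regard $u$ as an axisymmetric function outside a ball in $\R^3$. Its Euclidean Laplacian is then also $O(r^{-2-\delta})$. This Poisson equation has a solution that is $O(r^{-\delta})$, and a harmonic function of sublinear growth is a constant plus $O(r^{-1})$. Hence $H=O(r^{-1-\delta})$. Now repeat the argument with $\delta=1-\varepsilon$.
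\end{proof}

Let $\mathcal H$ be the space of invariant closed self-dual forms with this decay. If $H=\td m_i\wedge\td\phi^i$ lies in $\mathcal H$, then $m_1$ has a limit at infinity, which we always normalise to be zero. Thus
\begin{equation}\label{mdecay}
m_1=O(r^{-1+\varepsilon}),\qquad m_2=O(r^{\varepsilon}).
\end{equation}
We normalise $\mu_1$ and $\nu_1$ in the same way, and regard $m$ and $\mu$ as maps to $\ft^*$.

The orbit space is topologically a closed half-plane \cite{OR,KL}. The $n$ fixed points divide its boundary into rods $I_0,\dots,I_n$. On $I_j$ a primitive lattice vector $v_j\in\ft$ vanishes, and consecutive rod vectors form a basis of the lattice. The $v_j$ are defined up to sign. The instanton is AF precisely when $v_n=\pm v_0$.

\begin{definition}
The rod structure is \emph{convex} if, for some choice of signs, $v_0,\dots,v_n,\pm\xi$ are the inward normals to the consecutive sides of a convex polygon in $\ft^*$. In this case we identify $\hat M$ with the polygon minus its last side, and orient $M$ by the square of the standard symplectic form on $\ft^*\times T^2$.
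\end{definition}

With this orientation, $v_{j-1}$ and $v_j$ generate the two standard rotations of $\mathbb C^2$ at the $j$-th fixed point.

\begin{lemma}\label{lem:top}
An AF rod structure is convex if and only if the intersection form is semi-definite. In that case $M\cong(S^2\times\R^2)\#(n-2)\overline{\CP^2}$. This always holds if $n\leq3$.
\end{lemma}

\begin{proof}
Choose signs so that $\det(v_{j-1},v_j)=1$, and write $v_{j-1}+v_{j+1}=e_jv_j$. The spheres over the finite rods form a basis of $H_2(M)$. Up to an overall sign, their intersection matrix is the tridiagonal matrix $Q$ with diagonal entries $e_j$ and neighbouring entries $-1$ \cite{OR}. Reversing the orientation of $\ft$ and replacing $v_j$ by $(-1)^jv_j$ changes $Q$ to a matrix congruent to $-Q$. So it suffices to decide when $Q\geq0$.

The leading principal minor of size $j$ is $\det(v_0,v_{j+1})$, since both satisfy the same recurrence. In particular $\det Q=0$. Hence $Q$ has rank at most one if $n\leq3$, and it is then semi-definite. In general, Sturm's theorem shows that $Q\geq0$ if and only if $\det(v_0,v_j)>0$ for $0<j<n$. This says that the $v_j$ turn through exactly the angle $\pi$. As $\xi$ is not parallel to $v_0$, this is equivalent to convexity. Such a fan is an iterated subdivision of the fan of $\CP^1\times\mathbb C$, which gives the diffeomorphism type.
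\end{proof}

\begin{prop}\label{prop:dim}
If the rod structure is convex, then $\dim\mathcal H\leq1$.
\end{prop}

\begin{proof}
Let $H\in\mathcal H$ have potential $m$. On $I_j$ the function $\langle m,v_j\rangle$ is a constant, which we call $-s_j$. By self-duality and Stokes' theorem, the integral of $|H|^2$ over $\{r\leq R\}$ is a fixed positive multiple of $\oint m_1\,\td m_2$. By \eqref{mdecay}, the arc $r=R$ contributes $O(R^{-1+2\varepsilon})$. Along $I_0$ and $I_n$ the map $m$ converges to points of the line $\langle m,\xi\rangle=0$.

Therefore $\|H\|^2_{L^2}$ is a fixed positive multiple of the signed area of the polygon with sides on the lines $\langle m,v_j\rangle+s_j=0$ and $\langle m,\xi\rangle=0$. This area is a quadratic form $\mathcal A(s)$ in the support numbers.

Let $s^0$ be the support numbers of a convex polygon with the same normals. For any $s$ and small $t$, the numbers $s^0+ts$ also describe a convex polygon. Minkowski's inequality for mixed areas \cite{Schneider} then gives $\mathcal A(s^0,s)^2\geq\mathcal A(s^0)\mathcal A(s)$. So $\mathcal A\leq0$ on a hyperplane. Since $\mathcal A$ is positive definite on $\mathcal H$, the claim follows.
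\end{proof}

\section{Global analysis of toric Einstein--Maxwell instantons}

Throughout this section $(M,g,F)$ is a toric ALF instanton with convex rod structure. The first step is the analogue of \cite[Proposition 4.1]{AL}.

\begin{prop}\label{prop:WP}
The function $\tau=\zeta+i\rho$ identifies $\hat M$ with the closed upper half-plane, conformally in the interior. Moreover $|\tau|$ is comparable to $r$ at infinity.
\end{prop}

\begin{proof}
Up to a constant factor, $\rho=r\sin\theta\,(1+O(r^{-1}))$, and hence $\zeta=\pm r\cos\theta+O(\log r)$. So $\tau$ is a proper map to the closed half-plane. It is holomorphic in the interior for a suitable orientation, and it is real exactly on the boundary. By Hopf's lemma, $\zeta$ is strictly monotone along the boundary, which is connected. Thus $\tau$ has degree one.
\end{proof}

We label the rods in order of increasing $\zeta$, and denote the fixed points by $\zeta_1<\dots<\zeta_n$.

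\begin{prop}\label{prop:Herm}
Suppose that $F^+\not\equiv0$. After rescaling $X_1$, and changing the sign of both $X_i$ if necessary, we have $\mu_1>0$ and $|F^+|=\sqrt2\,\mu_1^2$ on $M$. The metric is given by \eqref{Tod}, the functions $z,y$ are smooth on $M$, and $z=O(r)$, $y=O(r^{1+\varepsilon})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:decay}, both $\mu$ and $\nu$ satisfy \eqref{mdecay}. Hence $\td\chi=O(r^{-2+2\varepsilon})$, and $\chi$ is bounded. Also $\zeta=O(r)$. Inserting these estimates and \eqref{Kdecay} into \eqref{H1} and \eqref{H2} gives
\[
H_1=O(r^{-2+\varepsilon}),\qquad H_2=O(r^{-1+\varepsilon}).
\]
By Lemmas \ref{lem:recursion} and \ref{lem:decay}, both forms lie in $\mathcal H$. By Proposition \ref{prop:dim} they are constant multiples of $F^+$.

Let $U\subset M$ be a component of the set where $\mu_1\neq0$ and $F^+\neq0$. This set is not empty, since $\td\mu_1\neq0$ wherever $F^+$ and $X_1$ are non-zero. We may assume that $\mu_1>0$ on $U$. The axis has codimension two, so it does not disconnect $U$, and Proposition \ref{prop:local} applies. Thus $|F^+|=\sqrt2\,\mu_1^2$ on $U$, which implies
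\[
|\td z|_g=|X_1|_g .
\]
The right side is bounded, so $z$ is bounded along any path of finite length in $U$. Consequently neither $\mu_1$ nor $F^+$ tends to zero at the end of such a path, and $U=M$. The same bound gives $z=O(r)$, and then $y=z\mu_2=O(r^{1+\varepsilon})$.
\end{proof}

\begin{remark}\label{rem:vac}
If $F^+\equiv0$, then $g$ is Ricci-flat, and we may replace $F$ by the closed form $(\td\xi^\flat)^+$ without changing $g$. This form is not zero. Otherwise $\xi$ would be parallel to $v_{j-1}-v_j$ at every fixed point, so $\det(\xi,v_j)$ would be independent of $j$. But convexity gives $\det(\xi,v_0)$ and $\det(\xi,v_n)$ opposite signs. So Proposition \ref{prop:Herm} also determines the metric in this case, where the Hermitian property is already known \cite{LS}.
\end{remark}

We next introduce the data that will label the solutions.

\begin{definition}\label{def:P}
An \emph{admissible polygon} is a compact convex polygon
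\[
P=\{\ell_0\geq0,\ \dots,\ \ell_n\geq0,\ \ell\geq0\}\subset\ft^*,\qquad n\geq1,
\]
together with affine functions $\ell_0,\dots,\ell_n,\ell$ that vanish on its $n+2$ consecutive sides. Their gradients $v_0,\dots,v_n,X_1\in\ft$ are required to satisfy:
\begin{itemize}
\item $v_{j-1},v_j$ is a basis of the lattice for $j=1,\dots,n$;
\item $\det(X_1,v_0+v_n)=0$.
\end{itemize}
There is no rationality condition on $\ell$.
\end{definition}

Given such a polygon, translate it and choose $X_2$ so that
\[
\ell=\mu_1,\qquad \ell_j=a_j\mu_1+b_j\mu_2+c_j,\qquad b_0=-1,\quad b_n=1 .
\]
The side $\ell=0$ then has length $c_0+c_n>0$. In the coordinates $Y=(z,y)=(1/\mu_1,\mu_2/\mu_1)$, the rest of $P$ becomes the unbounded convex polygon defined by
\[
L_j:=z\ell_j=a_j+b_jy+c_jz\geq0 .
\]
Put $t_j=(b_j,-c_j)$, and write $\times$ for the determinant of two vectors in the $Y$-plane. Then $t_j$ is tangent to the $j$-th side, and $t_j\times V=\td L_j(V)$. Convexity, together with $t_0\times t_n=c_0+c_n>0$, gives
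\begin{equation}\label{convex}
t_i\times t_j>0\qquad(i<j).
\end{equation}

Let $Y_1,\dots,Y_n$ be the vertices. Define $\zeta_1<\dots<\zeta_n$, up to a common translation, by $Y_{j+1}-Y_j=(\zeta_{j+1}-\zeta_j)t_j$. Now set
\begin{equation}\label{Y}
Y_P=Y_*+\tfrac12(t_0+t_n)\,\zeta+\tfrac12\sum_{j=1}^n(t_j-t_{j-1})R_j,\qquad R_j=\sqrt{\rho^2+(\zeta-\zeta_j)^2},
\end{equation}
where the constant $Y_*$ is fixed by $Y_P(\zeta_1)=Y_1$. Both components solve \eqref{lin}. On the $j$-th interval of the axis, $Y_P$ runs along the $j$-th side with velocity $t_j$. As $R=|\tau|\to\infty$, the corresponding functions of Proposition \ref{prop:Tod} satisfy
\begin{equation}\label{asym}
z=R+O(1),\qquad \lambda=z\,\partial_\zeta Y_P\times\frac{\partial_\rho Y_P}{\rho}=\tfrac12(c_0+c_n)+O(R^{-1}).
\end{equation}

\begin{prop}\label{prop:Y}
In the situation of Proposition \ref{prop:Herm}, the closure $P$ of $\mu(M)$, with $\ell=\mu_1$, is an admissible polygon, and $Y=Y_P$.
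\end{prop}

\begin{proof}
The form $F^+$ is symplectic, with moment map $\mu$. Since $\mu_1>0$ and $\mu_1\to0$ at infinity, $\mu$ is proper as a map to the open half-plane $\mu_1>0$. A moment map that is proper onto an open convex set has convex, locally polyhedral image and connected fibres \cite[Theorem 4.3]{LMTW}. So the sides of $\mu(M)$ correspond to the rods. They lie on lines $\ell_j=0$, where $\ell_j\geq0$ has gradient $v_j=a_jX_1+b_jX_2$. Definition \ref{def:ALF} gives $|b_0|=|b_n|=1$. The signs are opposite, because $I_0$ and $I_n$ bound the image on opposite sides.

We now find the boundary values of $Y$, following \cite[Proposition 4.3]{AL}. As $z$ and $y$ are smooth on $M$, near each rod they are smooth functions of $(\zeta,\rho^2)$. Setting $\rho=0$ in \eqref{lin} gives $Y_{\zeta\zeta}=0$ on the rod. Since $L_j=0$ on $I_j$, we have $Y_\zeta=\kappa_jt_j$ there for a constant $\kappa_j$. Hence $D=\kappa_j\,\partial_\rho L_j+O(\rho^3)$, and $\kappa_j>0$ because $D>0$ and $L_j\geq0$. In particular $b_0=-1$ and $b_n=1$. From \eqref{Tod},
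\begin{equation}\label{cone}
\frac{|v_j|}{\sqrt\lambda\,\rho}=\frac{z^2|\nabla\ell_j|}{\lambda\rho}\longrightarrow\lim_{\rho\to0}\frac{\partial_\rho L_j}{D}=\frac1{\kappa_j}.
\end{equation}
There is no conical singularity, so $\kappa_j=1$.

Thus $Y$ and $Y_P$ agree on the axis. Let $u$ be either component of $Y-Y_P$. It is continuous on the closed half-plane, solves \eqref{lin}, vanishes on the axis, and grows at most like $R^{1+\varepsilon}$. The function
\[
\mathcal B=\frac12\int_{\R}\frac{\rho^2\,|s|^{3/2}}{|\tau-s|^3}\,\td s
\]
solves \eqref{lin}, is homogeneous of degree $3/2$, and has boundary values $|\zeta|^{3/2}$. Hence it is at least a positive multiple of $R^{3/2}$. The maximum principle on large half-discs gives $|u|\leq\eta\mathcal B$ for every $\eta>0$, and so $u=0$.

Finally, $\lambda=|\td\rho|_g^{-2}$ has a positive limit at infinity. By \eqref{asym} this forces $c_0+c_n>0$. So $P$ meets the line $\mu_1=0$ in a side, and it is admissible.
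\end{proof}

\section{Classification of smooth instantons}

It remains to decide which admissible polygons occur. In contrast to the vacuum case, they all do.

\begin{prop}\label{prop:exist}
For every admissible polygon, \eqref{Tod} and \eqref{Y} define a smooth toric ALF Einstein--Maxwell instanton $(M_P,g_P,F_P)$ with rod vectors $v_j$. It is AF if and only if $v_n=-v_0$.
\end{prop}

\begin{proof}
We write $Y=Y_P$. The function $z$ is positive on the axis and tends to infinity, so it is positive everywhere by the maximum principle.

\emph{Positivity of $\lambda$.} We argue as for scalar-flat K\"ahler metrics \cite{Joyce,CS}. For $\rho>0$, let $\theta_j=\arg(\tau-\zeta_j)$, and put $\theta_0=0$, $\theta_{n+1}=\pi$. These angles increase strictly with $j$. Set
\[
p_j=\sin\tfrac12(\theta_{j+1}-\theta_j)>0,\qquad \gamma_j=\tfrac12(\theta_j+\theta_{j+1}).
\]
Summation by parts gives $Y_\zeta=\sum_jp_j\sin\gamma_j\,t_j$ and $Y_\rho=-\sum_jp_j\cos\gamma_j\,t_j$. Therefore, by \eqref{convex},
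\[
D=\sum_{i<j}p_ip_j\sin(\gamma_j-\gamma_i)\,t_i\times t_j>0 .
\]
On the rod $I_k$, with the convention $R_0^{-1}=R_{n+1}^{-1}=0$, we have
\[
\lim_{\rho\to0}\frac D\rho=\frac12\sum_{j\neq k}\big(R_j^{-1}-R_{j+1}^{-1}\big)\,t_k\times t_j .
\]
Both factors in each term have the sign of $j-k$, so the limit is positive.

\emph{Smoothness.} Let $M_P$ be the product of the closed half-plane with the torus, with the circle generated by $v_j$ collapsed over $I_j$. Near $I_j$, the functions $Y$, $\lambda$ and $G$ are smooth in $(\zeta,\rho^2)$, and $\lambda>0$. Since $\ell_j=O(\rho^2)$, the calculation \eqref{cone} with $\kappa_j=1$ gives
\begin{equation}\label{smooth}
G(v_j,v_j)=\lambda\rho^2+O(\rho^4),\qquad G(v_j,X_i)=O(\rho^2).
\end{equation}
These are the conditions for $g$ to extend smoothly over the rod.

Near the $j$-th fixed point put $\tau=\zeta_j+(r_1+ir_2)^2$ and $s_i=r_i^2$. Then $Y$ is smooth in $(s_1,s_2)$, with $Y=Y_j+s_1t_j-s_2t_{j-1}+O(|s|^2)$. Also
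\[
q=\Lambda\,(\td r_1^2+\td r_2^2),\qquad \Lambda=2z\,\partial_{s_1}Y\times\partial_{s_2}Y,
\]
and $\Lambda=2z\,t_{j-1}\times t_j>0$ at the corner. The entries $G(X_i,X_k)=z^4\langle\td\mu_i,\td\mu_k\rangle_q$ are smooth in $(s_1,s_2)$. Applying \eqref{smooth} on both adjacent rods gives
\begin{gather*}
G(v_j,v_j)=s_2\Lambda+s_2^2f_1,\qquad G(v_{j-1},v_{j-1})=s_1\Lambda+s_1^2f_2,\\
G(v_{j-1},v_j)=s_1s_2f_3,
\end{gather*}
with $f_1,f_2,f_3$ smooth in $(s_1,s_2)$. As $v_{j-1},v_j$ is a basis of the lattice, $g$ is smooth in the $\R^4$ with polar radii $r_1,r_2$.

The form $\omega$ is smooth in the same charts, because each $\ell_j$ is a smooth multiple of the squared radius transverse to $I_j$. Proposition \ref{prop:Tod} therefore gives a smooth solution $F_P$ of \eqref{EM} on $M_P$.

\emph{Asymptotics.} Put $x=\zeta/R$, and rewrite \eqref{Tod} as
\[
g=\lambda(\td\rho^2+\td\zeta^2)+W\rho^2(\td\phi^2)^2+W^{-1}(\td\phi^1+B\,\td\phi^2)^2,
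\]
where
\[
W=\frac{\lambda}{|\nabla z|^2},\qquad B=y-z\,\frac{\nabla y\cdot\nabla z}{|\nabla z|^2}.
\]
By \eqref{Y} and \eqref{asym}, the functions $\lambda$, $W$ and $B$ are analytic in $(R^{-1},x)$ up to $R^{-1}=0$. For $B$, this uses the cancellation of the terms of order $R$. Both $\lambda$ and $W$ tend to $\lambda_\infty=\frac12(c_0+c_n)$.

On $x=\pm1$ we have $W=\lambda$. We also have $B=-a_n$ on $x=1$ and $B=a_0$ on $x=-1$. Hence
\[
W-\lambda=(1-x^2)\,O(R^{-1}),\qquad B=\tfrac12(a_0-a_n)-\tfrac12(a_0+a_n)\,x+(1-x^2)\,O(1),
\]
where the error terms are again analytic. The 1-form $(1-x^2)\,\td\phi^2$ is smooth on the end and is $O(R^{-1})$. So $g$ has the form in Definition \ref{def:ALF}, with $r=\sqrt{\lambda_\infty}\,R$, $\cos\theta=x$, $\varphi=\phi^2$, and $N$ a non-zero multiple of $a_0+a_n$. In particular $g$ is complete, and it is AF exactly when $v_0+v_n=0$.

Finally, $F^+=O(r^{-2})$ with $|F^+|=\sqrt2z^{-2}$, and $\Ric=O(r^{-3})$. So \eqref{EM} gives $F^-=O(r^{-1})$.
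\end{proof}

Combining Propositions \ref{prop:Herm}, \ref{prop:Y} and \ref{prop:exist} with Remark \ref{rem:vac}, we obtain the general classification.

\begin{theorem}\label{thm:ALF}
Let $(M,g,F)$ be a simply connected toric ALF Einstein--Maxwell instanton with convex rod structure. Then $(M,g)=(M_P,g_P)$ for an admissible polygon $P$. If $F^+\not\equiv0$, then $F=F_P$ and $P$ is the closure of the moment image of $F^+$. Every admissible polygon occurs.
\end{theorem}

\begin{example}[Kerr--Newman]\label{ex:KN}
Let $n=2$ and $v_2=-v_0$. Take $X_2=v_2$, and translate $P$ so that $c_0=c_2=c$. Put $\zeta_1=-\sigma$ and $\zeta_2=\sigma$, let $m$ be the first component of $Y_*$, and set $a=b_1\sigma$. Define $r$ and $\theta$ by $R_{1,2}=r-m\pm\sigma\cos\theta$. The conditions $L_0=0$ on $I_0$ and $L_2=0$ on $I_2$ reduce \eqref{Y} to
\[
z=r+a\cos\theta,\qquad y=-c\,(r\cos\theta+a).
\]
With $\phi^1=ct$ and $\phi^2=\varphi$, the metric \eqref{Tod} becomes
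\[
\frac gc=\Xi\Big(\frac{\td r^2}{\Delta_r}+\td\theta^2\Big)+\frac{\Delta_r}{\Xi}(\td t-a\sin^2\theta\,\td\varphi)^2+\frac{\sin^2\theta}{\Xi}\big(a\,\td t+(r^2-a^2)\,\td\varphi\big)^2,
\]
where $\Xi=r^2-a^2\cos^2\theta$ and $\Delta_r=(r-m)^2-\sigma^2$. This is the Riemannian Kerr--Newman metric. It is Ricci-flat when $\sigma^2=m^2+a^2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:top}, the rod structure is convex and $M$ has the stated diffeomorphism type. Theorem \ref{thm:ALF} then gives the form of the metric, and Example \ref{ex:KN} identifies it when $n=2$.

For the converse, fix a convex AF rod structure. Then $v_0+v_n=0$, so the second condition of Definition \ref{def:P} is empty. An admissible polygon is specified, up to translation, by the lengths of its $n-1$ sides with normals $v_1,\dots,v_{n-1}$ and by the three coefficients of $\ell$. These range over a non-empty open set. The data are recovered from the solution, as the moment image of $F^+$ and from $|F^+|=\sqrt2\,\ell^2$. Hence Proposition \ref{prop:exist} gives an $(n+2)$-parameter family.
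\end{proof}

\begin{remark}
One of the parameters is the rescaling $F^\pm\mapsto\kappa^{\pm1}F^\pm$, which leaves the metric unchanged. For $n=2$ the four parameters correspond to the mass, the rotation and the two charges. An explicit rod structure for every $n\geq2$ is
\[
v_0=(0,-1),\qquad v_j=(1,j-1)\quad(0<j<n),\qquad v_n=(0,1).
\]
\end{remark}

\begin{remark}
In vacuum the single function $z$ determines the metric. Its boundary values are convex, and together with the lattice conditions this bounds $n$ \cite{BG,AL}. With a Maxwell field the second function $y$ is free. Convexity is then required only of the curve $(z,y)$, and the slopes $b_j$ of $z$ need not be monotone. Note also that $M_P$ has Euler characteristic $n$ and signature $2-n$ in the AF case. For $n\geq7$ this violates the Hitchin--Thorpe inequality for toric Ricci-flat AF instantons \cite{Nilsson}, so these solutions cannot be obtained by adding charge to a vacuum instanton on the same manifold.
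\end{remark}

\end{document}
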